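\documentclass[aps,pra,amsfonts,amssymb,amsmath,nofootinbib,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{Optimal approximations by eigenstates of real quantum logic gates\\ and a decomposition criterion in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the optimal convex approximation, in trace norm, of a state of arbitrary dimension $d$ by eigenstates of real quantum logic gates. We find an explicit family of inequalities that is necessary and sufficient for a mixed state to be decomposable into such eigenstates. Whenever a decomposition exists, $d$ gates suffice, and this number is optimal. For all qutrit states and all multiqubit $X$ states the criterion takes a closed form. We also obtain the exact distance and optimal weights for a class that contains all qubit states and all depolarized pure states of any dimension. The qubit criterion of Liang \emph{et al.} is the case $d=2$.
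\end{abstract}
\maketitle

\section{Introduction}

A state that cannot be prepared directly may still be imitated by mixing states that can. Finding the mixture closest to a target $\rho$ in trace norm is the problem of optimal convex approximation \cite{Sacchi}. It was first solved for a qubit and the eigenstates of Pauli matrices \cite{Sacchi,Comment,B2}. Liang \emph{et al.} \cite{Liang} then took the eigenstates of real quantum logic gates as the available states. They computed the distance for two qubit gates. They also proved that a qubit state can be decomposed by three suitably chosen real gates if and only if
\begin{equation}\label{qubit}
(1-|\langle\sigma_y\rangle|)^2\geq\langle\sigma_x\rangle^2+\langle\sigma_z\rangle^2 ,
\end{equation}
and they proposed high-dimensional and multipartite systems as the next cases to treat.

Later work on qubits used the fidelity, reduced the decomposition to three states from two gates \cite{Zhou}, and allowed arbitrary finite available sets \cite{ZYY}. In higher dimensions, finite sets have been treated in the Hilbert--Schmidt norm \cite{ZZY}. For the trace norm there are a semidefinite program and an exact worst-case relation \cite{Akibue}, as well as solutions for pure targets and incoherent or sparse available states \cite{Chen,Harrow}. For mixed targets, even deciding decomposability can be computationally hard \cite{Harrow,Leone}. The eigenstates of real gates are of two kinds, the real and the maximally imaginary states of the resource theory of imaginarity \cite{Hickey,Wu}. Mixtures of the first kind are the real density matrices, and mixtures of the second kind are described by the concurrence of Wootters and Uhlmann \cite{Wootters,Uhlmann}. To our knowledge, mixtures of both kinds have been characterized only for $d=2$.

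In this paper we characterize them for every $d$ (Theorem 3.1), and determine the exact number of gates needed. As in (\ref{qubit}), the gates may be adapted to the target. The same analysis describes the optimal approximations of the states that are not decomposable (Theorems 2.9 and 2.10).

\section{Optimal approximations of mixed states by real quantum logic gates}

Throughout, $d\geq2$, vectors are columns in $\mathbb{C}^d$, and a bar denotes complex conjugation in the computational basis. Real and imaginary parts of matrices are taken entrywise. A vector $z$ is \emph{isotropic} if $z^Tz=0$. The isotropic unit vectors are the vectors $(u+iv)/\sqrt2$ with $u,v$ real and orthonormal.

\textbf{Definition 2.1.} \emph{A real gate is a real orthogonal $d\times d$ matrix with simple spectrum. An available state is an eigenstate of a real gate. The convex hull of the available states is denoted by $K_d$, and its elements are called decomposable.}

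For $d=2$ these gates are exactly the reflections $U_\alpha$ and the rotations $V_\gamma$, $\gamma\neq0,\pi$, of \cite{Liang}. An eigenvector with simple eigenvalue $\pm1$ is real up to a phase. An eigenvector with eigenvalue $\zeta\neq\pm1$ obeys $z^Tz=\zeta^2z^Tz$, so it is isotropic. Both kinds occur for every $d$, and the orthogonal group acts transitively on each kind. Hence \emph{the available states are the real and the isotropic unit vectors}, and $K_d$ is compact.

\textbf{Definition 2.2.} \emph{For a state $\rho$, let $D(\rho)=\min_{\sigma\in K_d}\|\rho-\sigma\|_1$, where $\|X\|_1=\Tr\sqrt{X^\dag X}$. A minimizer $\rho^{opt}$ is an optimal approximation of $\rho$.}

For $X\geq0$ and a symmetric matrix $Q$, put
\[
F_Q(X)=\big\|\sqrt{\bar X}\,Q\sqrt X\big\|_1,\qquad c(X)=\lambda_1-\sum_{j\geq2}\lambda_j ,
\]
where $\lambda_1\geq\lambda_2\geq\cdots$ are the singular values of $\sqrt{\bar X}\sqrt X$. The $\lambda_j^2$ are the eigenvalues of $X\bar X$. Let $\cI$ be the cone of sums of matrices $zz^\dag$ with $z$ isotropic. The first lemma is essentially due to Wootters and Uhlmann \cite{Wootters,Uhlmann}. We give the proof because we need to count the terms.

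\textbf{Lemma 2.3.} \emph{Let $X\geq0$ have rank $k$.}

\noindent $i)$ \emph{$F_Q(X)$ is the maximum of $\sum_a|z_a^TQz_a|$ over all decompositions $X=\sum_az_az_a^\dag$.}

\noindent $ii)$ \emph{$X\in\cI$ if and only if $c(X)\leq0$. In that case $k+1$ isotropic vectors suffice, and $k$ suffice if $c(X)=0$.}

\emph{Proof.} By the Takagi factorization of a complex symmetric matrix, $X=\sum_{j=1}^k\xi_j\xi_j^\dag$ with $\xi_j^TQ\xi_l=\lambda_j^Q\delta_{jl}$, where the $\lambda_j^Q$ are the $k$ largest singular values of $\sqrt{\bar X}Q\sqrt X$. Every decomposition has the form $z_a=\sum_jU_{aj}\xi_j$ with $U^\dag U=I$. Then $z_a^TQz_a=\sum_jU_{aj}^2\lambda_j^Q$, which gives $i)$. For $Q=I$ it also gives $\sum_a|z_a^Tz_a|\geq c(X)$, so $c\leq0$ on $\cI$.

Suppose $c(X)=0$. The bilinear Gram matrix of $\xi_1,i\xi_2,\ldots,i\xi_k$ is real, symmetric and traceless. A real orthogonal recombination of these vectors therefore makes its diagonal vanish, and yields $k$ isotropic vectors. Suppose $c(X)<0$. Then $k\geq2$, so the range of $X$ contains an isotropic $z\neq0$. Subtract $\epsilon zz^\dag$ and increase $\epsilon$ until $c$ reaches zero or the rank drops. The remainder needs at most $k$ terms, by the previous case or by induction on $k$. $\square$

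For real orthonormal vectors $e,f$ and $t>0$, write $z_e=e^Tz$, $z_f=f^Tz$ and
\[
Y_{ef}=i(fe^T-ef^T),\qquad Q_{eft}=t^{-1}(I-ee^T)+t\,ff^T .
\]
Thus $Y_{ef}$ is $\sigma_y$ on the plane of $e$ and $f$, and $z^\dag Y_{ef}z=2\,\im(\bar z_ez_f)$. The inequalities that will replace (\ref{qubit}) are
\begin{equation}\label{main}
\Tr(\rho Y_{ef})\leq\big\|\sqrt{\bar\rho}\;Q_{eft}\sqrt\rho\big\|_1 .
\end{equation}

\textbf{Lemma 2.4.} \emph{Every $\rho\in K_d$ satisfies (\ref{main}) for all $e,f,t$.}

\emph{Proof.} For complex numbers $\zeta,\zeta'$, expansion gives
\[
|t\zeta'^2-t^{-1}\zeta^2|^2=(t|\zeta'|^2-t^{-1}|\zeta|^2)^2+4[\im(\bar\zeta\zeta')]^2 .
\]
Consequently
\begin{equation}\label{identity}
\inf_{t>0}|t\zeta'^2-t^{-1}\zeta^2|=2|\im(\bar\zeta\zeta')| .
\end{equation}
If $z$ is isotropic, then $z^TQ_{eft}z=tz_f^2-t^{-1}z_e^2$, so $z^\dag Y_{ef}z\leq|z^TQ_{eft}z|$. If $z$ is real, the left side of this inequality is zero. Sum over a decomposition of $\rho$ and use Lemma 2.3 $i)$. $\square$

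The next three lemmas show that no other inequalities are needed. The first allows one value of $t$ to serve all vectors. It is in the spirit of the S-lemma \cite{Polik} and of the scaling formula for the real stability radius \cite{Qiu}.

\textbf{Lemma 2.5.} \emph{Let $G>0$, and let $q_1,q_2$ be nonzero complex quadratic forms on $\mathbb{C}^n$. Suppose that $\inf_{t>0}|t^{-1}q_1(w)+tq_2(w)|\leq w^\dag Gw$ for all $w$. Then there is a $t>0$ such that $|t^{-1}q_1(w)+tq_2(w)|\leq w^\dag Gw$ for all $w$.}

\emph{Proof.} Change coordinates so that $G=I$, and put $a=\re q_1$, $b=\re q_2$. Since the phase of $w$ is free,
\[
M(t):=\max_{|w|=1}|t^{-1}q_1(w)+tq_2(w)|=\max_{|w|=1}[t^{-1}a(w)+tb(w)] .
\]
This continuous function tends to infinity as $t\to0$ and as $t\to\infty$. After replacing $(q_1,q_2)$ by $(q_1/t_0,t_0q_2)$, we may assume that its minimum is at $t=1$. We must show $M(1)\leq1$.

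The maximizers of $a+b$ are the unit vectors of a real subspace $L$, the top eigenspace of this real quadratic form. Let $w_t$ maximize $t^{-1}a+tb$. From $M(t)\geq M(1)\geq a(w_t)+b(w_t)$ we get
\[
(t-1)\,[b(w_t)-t^{-1}a(w_t)]\geq0 .
\]
Limit points of $w_t$ as $t\downarrow1$ and as $t\uparrow1$ are unit vectors of $L$ with $b\geq a$ and $b\leq a$, respectively. Hence some unit $w\in L$ has $a(w)=b(w)=M(1)/2$. For this $w$ and every $t$,
\[
|t^{-1}q_1(w)+tq_2(w)|\geq(t^{-1}+t)M(1)/2\geq M(1).
\]
The hypothesis now gives $M(1)\leq1$. $\square$

Let $\eta=\mathrm{diag}(-1,1,\ldots,1)$. For a complex matrix $g$ with $g^Tg=I$, put $H_g=g^\dag\eta g$. Part $ii)$ below uses a normal form of the type known from local filtering of two qubits \cite{Verstraete}.

\textbf{Lemma 2.6.} $i)$ \emph{One has $z^\dag H_gz\geq0$ for all isotropic $z$, and $x^TH_gx<0$ for some real $x$.}

\noindent $ii)$ \emph{Let $H$ be Hermitian with a negative eigenvalue, and let $z^\dag Hz>0$ for all isotropic $z\neq0$. Then $H\geq\mu H_g$ for some $g$ and some $\mu>0$.}

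\emph{Proof.} $i)$ If $z$ is isotropic, so is $v=gz$, and $|v_1|^2=|\sum_{j\geq2}v_j^2|\leq\sum_{j\geq2}|v_j|^2$. Next, $\bar H_gH_g=g^T\eta\,\bar gg^\dag\eta g=I$. Therefore $\re H_g=(H_g+H_g^{-1})/2$, which has a negative eigenvalue because $H_g$ has one.

$ii)$ On the compact set of unit vectors with $z^\dag Hz\leq0$, we have $z^Tz\neq0$. Let $\mu>0$ be the maximum of $-z^\dag Hz/|z^Tz|$ on this set, and rescale a maximizer $\xi_1$ so that $\xi_1^T\xi_1=1$. The function $z^\dag Hz+\mu|z^Tz|$ is nonnegative everywhere and vanishes at $\xi_1$. Let $V=\{w:\xi_1^Tw=0\}$. At $z=\xi_1+\epsilon w$ with $w\in V$, the function equals $2\re(\epsilon\,\xi_1^\dag Hw)+O(|\epsilon|^2)$. Hence $\xi_1^\dag Hw=0$.

For $0\neq w\in V$ and $\zeta^2=-w^Tw$, the vector $\zeta\xi_1+w$ is isotropic, so $w^\dag Hw>\mu|w^Tw|$. Thus $H$ is an inner product on $V$. The bilinear form is nondegenerate on $V$. Its Takagi factorization in this inner product gives, after rescaling, a basis $\xi_2,\ldots,\xi_d$ of $V$ with $\xi_j^T\xi_l=\delta_{jl}$ and $\xi_j^\dag H\xi_l=h_j\delta_{jl}$. Here $h_j>\mu$. With $g=(\xi_1,\ldots,\xi_d)^{-1}$ we obtain $H=g^\dag\mathrm{diag}(-\mu,h_2,\ldots,h_d)g\geq\mu H_g$. $\square$

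\textbf{Lemma 2.7.} \emph{Let $C$ be a nonempty compact convex set of states disjoint from $K_d$. Then there is a single triple $e,f,t$ for which every state in $C$ violates (\ref{main}).}

\emph{Proof.} By strict separation, there is a Hermitian $H$ with $\Tr(H\sigma)<0$ on $C$ and $\Tr(H\sigma)>0$ on $K_d$. Then $\re H>0$, and Lemma 2.6 gives $H\geq\mu H_g$, where $\re H_g$ has a negative eigenvalue. Choose $\epsilon\in(0,1)$ so that the real part of
\[
W=\epsilon H+(1-\epsilon)\mu H_g
\]
has least eigenvalue zero. Since $W\leq H$, we have $\Tr(W\sigma)<0$ on $C$. Also $z^\dag Wz>0$ for isotropic $z\neq0$.

Take a real unit vector $e$ with $(\re W)e=0$. As $\im W$ is antisymmetric, $We=-ib$ with $b$ real and orthogonal to $e$. Hence
\[
W=G-i(be^T-eb^T),\qquad G=(I-ee^T)W(I-ee^T).
\]
Let $w\neq0$ be orthogonal to $e$, and let $\zeta^2=-w^Tw$. Both vectors $w\pm\zeta e$ are isotropic, so
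\begin{equation}\label{G}
w^\dag Gw>2|\im(\bar\zeta\,b^Tw)| .
\end{equation}
In particular $G$ is positive definite on $e^\perp$. Since $W$ is not positive semidefinite, $b\neq0$. Rescale $W$ so that $b=f$ is a unit vector; then $W=G-Y_{ef}$.

By (\ref{identity}), the right side of (\ref{G}) equals $\inf_t|t^{-1}w^Tw+tw_f^2|$. Lemma 2.5 gives one $t$ such that $|w^TQ_{eft}w|\leq w^\dag Gw$ on $e^\perp$. This extends to $\mathbb{C}^d$, because $Q_{eft}e=Ge=0$. By Lemma 2.3 $i)$, every $\sigma\in C$ satisfies $F_{Q_{eft}}(\sigma)\leq\Tr(G\sigma)<\Tr(\sigma Y_{ef})$. $\square$

We next count the states on the boundary of $K_d$, taken in the space of Hermitian matrices of unit trace. Carath\'eodory's theorem would give $d^2-1$.

\textbf{Lemma 2.8.} \emph{Every boundary point $\sigma$ of $K_d$ is a mixture of at most $d$ available states.}

\emph{Proof.} For $d=2$, the available states are the circle $\langle\sigma_y\rangle=0$ of the Bloch sphere and the two poles $\langle\sigma_y\rangle=\pm1$. Each boundary point of their hull lies on a segment from a pole to the circle. Now let $d\geq3$.

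We claim that every positive definite $X\in\cI$ is an interior point of the cone generated by $K_d$. If $c(X)<0$, this follows from Lemma 2.3 and the continuity of $c$. Let $c(X)=0$. All $\lambda_j$ are positive, so $\lambda_1>\lambda_2$. Take the $\xi_j$ of Lemma 2.3 for $Q=I$, and put $g=(\xi_1/\sqrt{\lambda_1},\ldots,\xi_d/\sqrt{\lambda_d})^{-1}$. Then $g^Tg=I$ and $gXg^\dag=\Lambda:=\mathrm{diag}(\lambda_j)$. The map $X'\mapsto gX'g^\dag$ changes $X'\bar X'$ by a similarity, so it preserves $c$.

Choose a real $x$ with $x^TH_gx<0$, and put $v=gx$. Then
\[
(\Lambda-\epsilon vv^\dag)(\Lambda-\epsilon\bar vv^T)=\Lambda^2-\epsilon E+O(\epsilon^2),\qquad E_{jj}=2\lambda_j|v_j|^2 .
\]
To first order, the simple value $\lambda_1$ decreases by $\epsilon|v_1|^2$. The trace of the square root, $\sum_j\lambda_j$, decreases by $\frac\epsilon2\Tr(\Lambda^{-1}E)=\epsilon|v|^2$. Therefore
\[
c(X-\epsilon xx^T)=\epsilon(|v|^2-2|v_1|^2)+O(\epsilon^2)=\epsilon\,x^TH_gx+O(\epsilon^2)<0
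\]
for small $\epsilon>0$. So $X-\epsilon xx^T$ is an interior point, and adding the element $\epsilon xx^T$ of the cone proves the claim.

For real orthonormal $u,v$ one has $uu^T+vv^T\in\cI$. By repeatedly pairing eigenvectors, any real positive semidefinite matrix is thus an element of $\cI$ plus a real term of rank at most one. Hence $\sigma=xx^T+X$ with $x$ real and $X\in\cI$. Shorten $x$ as far as possible while keeping $X=\sigma-xx^T$ in $\cI$. Then $x=0$ or $c(X)=0$. By the claim, $X$ has rank at most $d-1$, since otherwise $\sigma$ would be an interior point. In both cases Lemma 2.3 $ii)$ gives at most $d$ terms in total. $\square$

\textbf{Theorem 2.9.} \emph{For every state $\rho$ on $\mathbb{C}^d$,}
\begin{equation}\label{distance}
D(\rho)=\sup_{e,f,t}\ \min\big\{\|\rho-\sigma\|_1:\ \sigma\geq0,\ \Tr\,\sigma=1,\ \Tr(\sigma Y_{ef})\leq F_{Q_{eft}}(\sigma)\big\}.
\end{equation}
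\emph{If $D(\rho)>0$, every optimal approximation is a mixture of at most $d$ available states.}

\emph{Proof.} Each minimum is at most $D(\rho)$ by Lemma 2.4. If $0\leq\delta<D(\rho)$, apply Lemma 2.7 to the states within distance $\delta$ of $\rho$. The minimum for the resulting triple exceeds $\delta$. Finally, if $\rho\notin K_d$, every $\rho^{opt}$ is a boundary point, and Lemma 2.8 applies. $\square$

The distance can be evaluated explicitly when $\rho$ consists of a qubit block on a real plane and an arbitrary real block $N$ on the orthogonal complement. In a suitable real basis $e,f$ of the plane,
\begin{equation}\label{block}
\rho=\tfrac12\big[(1-s)I+r\sigma_z+y\sigma_y\big]\oplus N,\qquad s=\Tr N,\quad r,y\geq0,\quad r^2+y^2\leq(1-s)^2 .
\end{equation}
Write $N=\sum_j\nu_jn_jn_j^T$ with real orthonormal $n_j$. For $s>0$ and $s\leq r'\leq1-s$, define
\begin{equation}\label{weights}
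\varrho(r')=(r'-s)\,ee^T+\frac{1-r'+s}{2s}\sum_{j,\pm}\nu_j\,\phi_{j\pm}\phi_{j\pm}^\dag ,
\end{equation}
where
\[
\phi_{j\pm}=\frac{e+i\kappa f\pm i\sqrt{1-\kappa^2}\,n_j}{\sqrt2},\qquad \kappa=\sqrt{\frac{1-r'-s}{1-r'+s}} .
\]
For $s=0$, put $\varrho(r')=r'ee^T+(1-r')\phi\phi^\dag$ with $\phi=(e+if)/\sqrt2$. All these vectors are available. Expanding the sum shows that $\varrho(r')$ has the form (\ref{block}), with the same $N$ and with $(r,y)$ replaced by $(r',\sqrt{(1-r')^2-s^2})$.

\textbf{Theorem 2.10.} \emph{Let $\rho$ have the form (\ref{block}).}

\noindent $i)$ \emph{If $r+\sqrt{y^2+s^2}\leq1$, then $D(\rho)=0$.}

\noindent $ii)$ \emph{If $r+\sqrt{y^2+s^2}>1$, let $\theta$ be the unique solution in $[0,\pi/2)$ of}
\begin{equation}\label{theta}
y\tan\theta+(1-r)\sin\theta=2s .
\end{equation}
\emph{Then}
\begin{equation}\label{closed}
D(\rho)=\frac{r+y\cos\theta+s\sin\theta-1}{\sqrt{1+\cos^2\theta}}>0 ,
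\end{equation}
\emph{and $\varrho(r_*)$ is an optimal approximation, where $r_*=r-D(\rho)/\sqrt{1+\cos^2\theta}$.}

\emph{Proof.} $i)$ If $r\geq s$, then $\rho$ is a mixture of $\varrho(r)$ and its complex conjugate. If $r<s$, remove the real matrix $(1-r/s)N$. The remainder, if nonzero, has $r=s$ after normalization. For $r=s$ the condition in $i)$ is just positivity of the qubit block, so the first case applies.

$ii)$ Here $y>0$, because $r+s\leq1$. The left side of (\ref{theta}) therefore increases strictly from $0$ to $\infty$. Let $(r_*,y_*)$ be the Euclidean projection of $(r,y)$ onto the convex set $\Omega=\{(r',y'):r'+\sqrt{y'^2+s^2}\leq1\}$. This set is symmetric in $y'$ and contains the origin. Hence $y_*\geq0$ and $r_*^2+y_*^2<r^2+y^2\leq(1-s)^2$. In particular $r_*<1-s$. Substituting $y_*^2=(1-r_*)^2-s^2$ gives $(r_*-s)(r_*+s-1)<0$. Thus $s<r_*<1-s$ and $y_*>0$.

Define $\theta$ by $(y_*,s)=(1-r_*)(\cos\theta,\sin\theta)$. The outer normal of $\Omega$ at $(r_*,y_*)$ is $(1,\cos\theta)$, so $y-y_*=(r-r_*)\cos\theta$. Multiplying by $\tan\theta$ gives (\ref{theta}). Since $r_*+y_*\cos\theta+s\sin\theta=1$, the Euclidean distance between the two points is the fraction in (\ref{closed}). This distance equals $\|\rho-\varrho(r_*)\|_1$, which proves the upper bound.

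For the lower bound, let $B=(\sigma_z+\cos\theta\,\sigma_y)\oplus\sin\theta\,I$. Its operator norm is $\sqrt{1+\cos^2\theta}$. Clearly $x^TBx\leq1$ for real unit $x$. Let $z=u\oplus v$ be an isotropic unit vector, with $u$ in the plane, and put $h=|u^Tu|=|v^Tv|\leq|v|^2$. Then $|u^\dag\sigma_zu|\leq h$ and $h^2+(u^\dag\sigma_yu)^2=|u|^4$. Therefore
\[
z^\dag Bz\leq\big[\cos\theta\,u^\dag\sigma_yu+h\sin\theta\big]+\big[h+(|v|^2-h)\sin\theta\big]\leq|u|^2+|v|^2=1 .
\]
So every $\sigma\in K_d$ obeys $\sqrt{1+\cos^2\theta}\,\|\rho-\sigma\|_1\geq\Tr(B\rho)-1$, as required. $\square$

Equation (\ref{theta}) has degree at most four in $\tan(\theta/2)$, so (\ref{closed}) is a solution in radicals. Every qubit state has the form (\ref{block}). So does every state $p\,\psi\psi^\dag+(1-p)I/d$, because the phase of $\psi$ can be chosen to make its real and imaginary parts orthogonal. For that state,
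\begin{equation}\label{noisy}
r=p|\psi^T\psi|,\qquad y=\sqrt{p^2-r^2},\qquad s=(1-p)(1-2/d).
\end{equation}

\textbf{Corollary 2.11.} $i)$ \emph{A pure state with $r=|\psi^T\psi|$ has $D=(r+\sqrt{1-r^2}-1)/\sqrt2$, attained with two gates. In every dimension, $\max_\rho D(\rho)=1-1/\sqrt2$.}

\noindent $ii)$ \emph{Let $0\leq p\leq1$. The state $p\rho+(1-p)I/d$ is decomposable for every $\rho$ if and only if}
\[
p\leq p_d=\frac{(d-2)^2+d\sqrt{2(d-1)}}{d^2+(d-2)^2}.
\]

\emph{Proof.} $i)$ Take $s=0$, so that $\theta=0$. The convex function $D$ attains its maximum at a pure state.

$ii)$ By convexity, it suffices to consider pure $\rho$, and the admissible $p$ form an interval containing $0$. For $p\geq1/2$ we have $p\geq s$ in (\ref{noisy}), and the maximum of $r+\sqrt{p^2+s^2-r^2}$ over $r\in[0,p]$ is $\sqrt{2(p^2+s^2)}$. The condition is then $p^2+s^2\leq1/2$. It holds at $p=1/2$, and $p_d$ is the larger root of the corresponding equation. $\square$

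For example, $p_2=1/\sqrt2$, $p_3=7/10$, and $p_d\to1/2$ as $d\to\infty$. The worst-case value in $i)$ can also be deduced from the general relation in \cite{Akibue}.

\section{Decompositions of mixed states by $d$ quantum logic gates}

We now turn to the states with $D(\rho)=0$.

\textbf{Theorem 3.1.} \emph{For a state $\rho$ on $\mathbb{C}^d$, the following are equivalent.}

\noindent $i)$ \emph{$\rho$ is a mixture of eigenstates of real gates.}

\noindent $ii)$ \emph{$\rho$ is a mixture of eigenstates of at most $d$ real gates.}

\noindent $iii)$ \emph{For all real orthonormal $e,f$ and all $t>0$,}
\[
2\,|\im(e^T\rho f)|\leq\big\|\sqrt{\bar\rho}\,\big[t^{-1}(I-ee^T)+t\,ff^T\big]\sqrt\rho\big\|_1 .
\]
\emph{For every $d$, some decomposable states cannot be decomposed by $d-1$ gates.}

\emph{Proof.} Condition $iii)$ is (\ref{main}) for $f$ and $-f$. Its equivalence with $i)$ follows from Lemma 2.4 and from Lemma 2.7 with $C=\{\rho\}$. Clearly $ii)$ implies $i)$. Conversely, $I/d$ is the uniform mixture of the eigenstates of any one gate. Every $\rho\in K_d$ lies on a segment from $I/d$ to a boundary point. That point needs at most $d$ gates by Lemma 2.8, and any one of them also supplies $I/d$.

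For the last statement, let $\beta=1$ if $d=2$ and $\beta=2$ if $d\geq3$, and put
\[
H=(I-2ee^T)+(e-i\beta f)(e-i\beta f)^\dag .
\]
For real $x$, the number $x^THx=|x|^2-x_e^2+\beta^2x_f^2$ is nonnegative and vanishes only for $x\propto e$. For isotropic $z=z_ee+w$ with $w\perp e$,
\[
z^\dag Hz=(|w|^2-|w^Tw|)+|z_e+i\beta z_f|^2\geq0 .
\]
The first term vanishes exactly when $w$ is a multiple of a real vector. The isotropic zeros of $H$ are therefore the multiples of $e+iv$, where $v\perp e$ is a real unit vector with $f^Tv=1/\beta$.

These vectors and $e$ span $\mathbb{C}^d$, so some mixture $\rho$ of them has rank $d$. Since $\Tr(H\rho)=0$, every decomposition of $\rho$ into available states uses only these zeros, and at least $d$ distinct ones. No two of them are orthogonal, because $e^T(e+iv)=1$ and $(e+iv)^\dag(e+iv')=1+v^Tv'>0$. Distinct eigenstates of one gate are orthogonal, so at least $d$ gates are needed. $\square$

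For qutrits the parameters $e,f,t$ can be dispensed with. Write $\rho=R+iA$ with $R$ and $A$ real, and define $a\in\mathbb{R}^3$ by $Ax=a\times x$. Let $R^+$ be the pseudoinverse of $R$, and let $\|\cdot\|$ be the operator norm. If $a=0$, then $\rho$ is real and hence decomposable. The proof below uses first and second moments on the sphere, as in the description of classical spin-1 states \cite{Giraud}.

\textbf{Theorem 3.2.} \emph{A qutrit state with $a\neq0$ can be decomposed by real gates, and then by three of them, if and only if}
\begin{equation}\label{qutrit}
\omega+\Big\|R+\frac{aa^T}{\omega}\Big\|\leq1,\qquad\text{where}\quad\omega=\max\big\{|a|,\ \|AR^+A^T\|\big\}.
\end{equation}

\emph{Proof.} Positivity of $\rho$ gives $\ker R\subseteq\ker A$. Hence $\omega$ is the least number with $\omega\geq|a|$ and $\omega R\geq A^TA$. Note that $A^TA=|a|^2I-aa^T$. For real orthonormal $u,v$ and $n=u\times v$, the matrix $(u+iv)(u+iv)^\dag$ has real part $I-nn^T$, and its imaginary part is the map $x\mapsto n\times x$. So $\rho\in K_3$ if and only if there are unit vectors $n_k$ and weights $\omega_k\geq0$ with
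\begin{equation}\label{moments}
\sum_k\omega_kn_k=a,\qquad N:=R-\sum_k\omega_k(I-n_kn_k^T)\geq0 .
\end{equation}

Assume (\ref{moments}), and put $\omega'=\sum_k\omega_k\geq|a|$. By the Cauchy--Schwarz inequality,
\[
x^TRx\geq\sum_k\omega_k|n_k\times x|^2\geq\frac{|Ax|^2}{\omega'}\quad(x\in\mathbb{R}^3),\qquad
\sum_k\omega_kn_kn_k^T\geq\frac{aa^T}{\omega'} .
\]
The first relation gives $\omega'\geq\omega$. The second, with $N\leq(\Tr N)I=(1-2\omega')I$, gives $R+\omega'I+aa^T/\omega'\leq I$. The left side is increasing in $\omega'$ for $\omega'\geq|a|$, so (\ref{qutrit}) follows.

Conversely, assume (\ref{qutrit}). If $\omega=|a|$, the single vector $n=a/|a|$ with weight $|a|$ satisfies (\ref{moments}). Otherwise put $\delta=\omega-|a|^2/\omega>0$ and $M=R-A^TA/\omega\geq0$. By minimality of $\omega$, the matrix $M$ has a real unit null vector $v$. Since $\Tr M=1-2|a|^2/\omega$, condition (\ref{qutrit}) reads $\|M\|\leq\Tr M-\delta$. The middle eigenvalue of $M$ is thus at least $\delta$, and $M\geq\delta(I-vv^T)$.

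The line $a/\omega+\mathbb{R}v$ meets the unit sphere in two points $n_\pm$, on opposite sides of $a/\omega$. Choose positive weights with $\omega_++\omega_-=\omega$ and $\sum_\pm\omega_\pm n_\pm=a$. Then $\sum_\pm\omega_\pm n_\pm n_\pm^T-aa^T/\omega$ is a multiple of $vv^T$, and its trace is $\delta$. Hence $N=M-\delta(I-vv^T)\geq0$, which proves (\ref{moments}). Three gates suffice by Theorem 3.1. $\square$

There is also a closed form for multipartite systems. An $n$-qubit $X$ state has nonzero entries only on the diagonal and the antidiagonal, so it is a direct sum of $2\times2$ blocks. More generally, let $\rho=\bigoplus_j\tau_j$, with blocks of size one or two in some real orthonormal basis. For a block of size two, put
\[
m_j=\Tr\,\tau_j,\qquad y_j=\Tr(\tau_j\sigma_y),\qquad r_j=\sqrt{[\Tr(\tau_j\sigma_x)]^2+[\Tr(\tau_j\sigma_z)]^2} .
\]
For a block of size one, put $r_j=m_j=\tau_j$ and $y_j=0$. Finally, let $F_j=\sqrt{m_j^2-y_j^2}$ and $s_j=\sum_{l\neq j}F_l$.

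\textbf{Theorem 3.3.} \emph{Such a state is decomposable if and only if, for every $j$,}
\begin{equation}\label{X}
y_j^2\leq(m_j-r_j)(m_j-r_j+2s_j).
\end{equation}

\emph{Proof.} The values $\lambda_1,\lambda_2$ of a block of size two satisfy $\lambda_1\lambda_2=\det\tau_j$ and $\lambda_1^2+\lambda_2^2=\Tr(\tau_j\bar\tau_j)$. They are therefore $(F_j\pm r_j)/2$, as in \cite{Uhlmann}. It follows that $F_I(\tau_j)=F_j\geq r_j$ and $c(\rho)=\max_j(r_j-s_j)$. Both statements remain true with blocks of size one.

Condition (\ref{X}) is trivial for a block of size one. For a block of size two, let $e,f$ be eigenvectors of $\re\tau_j$ with eigenvalues $(m_j\pm r_j)/2$. Theorem 3.1 $iii)$ becomes
\[
|y_j|\leq(t+t^{-1})\frac{m_j-r_j}{2}+t^{-1}s_j .
\]
Taking the infimum over $t$ gives (\ref{X}).

Conversely, assume (\ref{X}). If $c(\rho)\leq0$, then $\rho\in\cI$. Otherwise, say $r_1>s_1$. Subtract $(r_1-s_1)ee^T$, where $e$ is the top eigenvector of $\re\tau_1$. The new first block has $m_1'=m_1-r_1+s_1$, $r_1'=s_1$ and $y_1'=y_1$. Condition (\ref{X}) says that $m_1'^2\geq r_1'^2+y_1'^2$, so this block is positive semidefinite. For $j\neq1$ we have $r_j\leq F_j\leq s_1=r_1'\leq F_1'\leq s_j'$. The remainder therefore has $c=0$ and belongs to $\cI$. $\square$

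A qubit has a single block, with $m_1=1$ and $s_1=0$, and (\ref{X}) reduces to (\ref{qubit}). Thus Theorem 3.2 of \cite{Liang} and its two-gate refinement in \cite{Zhou} correspond to the case $d=2$ of our results. The case $d=4$ has a further meaning. In the magic basis of two qubits, the real vectors are the maximally entangled states and the isotropic vectors are the product states \cite{Hill}. Applied in that basis, Theorem 3.1 characterizes the mixtures of product states and maximally entangled states.

\section{Conclusion}

We have characterized the mixtures of eigenstates of real quantum logic gates in every dimension, and shown that exactly $d$ gates are needed in the worst case. The criterion reduces to one inequality for a qutrit, and to one inequality per block for an $X$ state. An optimal approximation of a state that is not decomposable needs at most $d$ pure states. For the states (\ref{block}) we have given the distance and the weights explicitly, which yields the exact noise threshold for decomposability.

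Two questions remain. For general states with $d\geq4$ the criterion is a continuous family of inequalities, and we do not know whether its parameters can be eliminated in a simple form. For general mixed targets with $d\geq3$ the distance is given by the variational formula (\ref{distance}), and we have not found a closed expression for it.

\end{document}
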